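\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[The supercritical Neumann Lane--Emden system]{Sign-changing solutions to the Neumann Lane--Emden system for almost all supercritical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u_1=|u_2|^{p-1}u_2,\quad -\Delta u_2=|u_1|^{q-1}u_1\ \ \text{in }\Omega,\qquad \partial_\nu u_1=\partial_\nu u_2=0\ \ \text{on }\partial\Omega,
\]
where $p,q>1$ and $\Omega\subset\R^n$, $n\ge3$, is a ball or any smooth bounded domain invariant under $O(2)\times O(n-2)$. Above the critical hyperbola, classical solutions in a ball were known only for exponents close to the hyperbola. We prove that there are infinitely many for every supercritical pair $(p,q)$ outside a closed null set, which depends neither on $n$ nor on $\Omega$. For the single equation we obtain all supercritical exponents outside a closed countable set.

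The solutions concentrate near the boundary, and their limit profile is invariant under a screw motion. The main step is to prove that such a profile is nondegenerate for generic exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the pure Neumann problem
\begin{equation}\label{main}
\begin{cases}
-\Delta u_1=|u_2|^{p-1}u_2&\text{in }\Omega,\\
-\Delta u_2=|u_1|^{q-1}u_1&\text{in }\Omega,\\
\partial_\nu u_1=\partial_\nu u_2=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p,q>1$, $\Omega\subset\R^n$ $(n\ge3)$ is a smooth bounded domain and $\nu$ is its outer normal. The main example is the unit ball.

This is the model Hamiltonian elliptic system, and its theory is organized by the critical hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{n-2}n$, see \cite{CFM,M}. We measure the exponents by the number $\Lambda=\Lambda(p,q)>2$ defined by
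\[
\frac1{p+1}+\frac1{q+1}=\frac{\Lambda-2}{\Lambda}.
\]
Thus $\Lambda$ is the dimension in which $(p,q)$ would be critical, and \eqref{main} is supercritical when $\Lambda<n$.

Integration of the equations gives $\int_\Omega|u_1|^{q-1}u_1=\int_\Omega|u_2|^{p-1}u_2=0$, so both components of a nontrivial solution change sign. Below the hyperbola, solutions were found in \cite{ST,SST}. The critical case is treated in \cite{CK1,CK2} for the single equation and in \cite{PScT} for the system. The first supercritical result in a ball is due to Pistoia, Salda\~na and Tavares \cite{PST}, who solved the single equation with exponent $\frac{n+2}{n-2}+\epsilon$, $n\ge4$. Guo and Peng \cite{GP} did the same for the system, near an arc of the hyperbola. Both constructions use two boundary bubbles and need $\epsilon$ to be small.

These results raise the question of whether the critical hyperbola is a barrier for the Neumann problem at all. Far above it there are no bubbles to perturb. A ball carries no nontrivial radial solution when $\Lambda\le n$ \cite{WZ}, and no symmetry restores the Sobolev embedding at its center. To our knowledge, no classical solution in a ball was known away from the hyperbola. We show that they exist for almost all exponents, however large.

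To state the results we first describe the limit problem. Let $\T=\R/2\pi\mathbb Z$, let $N\ge2$ be an integer, and consider
\begin{equation}\label{limit}
-\Delta F_1=|F_2|^{p-1}F_2,\qquad -\Delta F_2=|F_1|^{q-1}F_1\qquad\text{in }\T\times\R^N .
\end{equation}
We write points as $(x,y)$, with $y=(\rho\cos\theta,\rho\sin\theta,z)$ and $z\in\R^{N-2}$. All functions are required to change sign under $x\mapsto x+\pi$ and to depend on $z$ only through $|z|$. A solution $F\in H^1\cap L^\infty$ is called \emph{helical} if, for some integer $m\ge1$,
\[
F=F(\phi,\rho,z),\qquad \phi=x-m\theta,
\]
it is even in $\phi$, and both components are positive for $|\phi|<\frac\pi2$, $\rho>0$. Its nodal set is a helicoid. We call $F$ \emph{nondegenerate} if the $H^1$ kernel of the linearized system is spanned by $\partial_xF$, $\partial_{y_1}F$, $\partial_{y_2}F$. No screw invariance is imposed on the elements of this kernel.

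Our assumption on the domain is the following.

\smallskip
\noindent{\bf (D)} If $n=3$, then $\Omega$ is invariant under the rotations of the first two coordinates. If $n\ge4$, then $\Omega$ is invariant under $O(2)\times O(n-2)$.

\begin{Thm}\label{th1}
There is a relatively closed set $\mathcal E\subset(1,\infty)^2$, which has measure zero and meets the diagonal in a countable set, with the following property. Let $n\ge3$, let $\Omega$ satisfy {\bf (D)}, and let $(p,q)\in(1,\infty)^2\setminus\mathcal E$ satisfy
\[
\frac1{p+1}+\frac1{q+1}<\frac{n-2}n .
\]
Then for every large integer $k$, problem \eqref{main} has a solution $u^k\in C^2(\overline\Omega)^2$ which changes sign under the rotation by $\pi/k$ of the first two coordinates. As $k\to\infty$,
\[
\|u_1^k\|_\infty\asymp k^{\frac\Lambda{q+1}},\qquad \|u_2^k\|_\infty\asymp k^{\frac\Lambda{p+1}},\qquad \int_\Omega\nabla u^k_1\cdot\nabla u^k_2\asymp k^{\Lambda-\lfloor\Lambda\rfloor}\to\infty .
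\]
\end{Thm}

When $p=q$, testing the difference of the equations with $u_1-u_2$ gives $u_1=u_2$. Hence we have

\begin{Cor}\label{cor}
There is a relatively closed countable set $\mathcal E_0\subset(1,\infty)$ such that, for all $n\ge3$, all $\Omega$ satisfying {\bf (D)} and all $p>\frac{n+2}{n-2}$ with $p\notin\mathcal E_0$, the problem
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega
\]
has infinitely many classical solutions, with unbounded energy.
\end{Cor}

The set $\mathcal E$ comes from the limit problem.

\begin{Thm}\label{th2}
Let $\mathcal E$ be the set of $(p,q)\in(1,\infty)^2$ for which either $\Lambda$ is an integer, or \eqref{limit} with $N=\lfloor\Lambda\rfloor$ has no nondegenerate helical solution. Then $\mathcal E$ is relatively closed, has measure zero, and meets the diagonal in a countable set.
\end{Thm}

\begin{Rem}
The set $\mathcal E$ is not explicit, and we do not know whether it can be removed from Theorem \ref{th1}. We do not treat $\min\{p,q\}\le1$ or domains without symmetry. Exceptional exponents caused by resonance also occur in the supercritical Dirichlet problem with a small hole \cite{dPW}; see \cite{MM} for resonance in concentrated layers.
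\end{Rem}

\begin{Rem}
The solution $u^k$ concentrates along a product $S^1\times S^{n-N-1}$, or along a circle if $N=n-1$. Its energy carries the factor $\varrho^{N+1-\Lambda}$, where $\varrho$ is the radius of the circle. The equilibrium we use needs $\Lambda<N+1$, so the limit problem \eqref{limit} must itself be supercritical. Pohozaev's identity then rules out a profile that is positive between two flat nodal planes. Twisting the planes into a helicoid removes this obstruction. However, the screw motion is not a symmetry of $\Omega$, so we need nondegeneracy in all angular modes.

We roll a periodic solution in $N$ variables, which we call a sheet, around a cylinder of radius comparable to $m$. The low modes are very close to degenerate. We control them by counting the zeros of a holomorphic determinant: there are six, and the translations account for all of them. The other modes can resonate. We avoid this by analytic continuation in the exponents, starting near $p=q=1$, where the spectrum can be computed.
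\end{Rem}

Several ingredients come from earlier work. Screw invariant solutions of the single equation in $\R^3$ were obtained variationally by Agudelo, K\"ubler and Weth \cite{AKW}, after the Allen--Cahn construction in \cite{dPMP}. Concentration on spheres, and its balance against the attraction of a Neumann boundary, go back to \cite{AMN}. The order of a rotational symmetry is used as a large parameter in \cite{WY}. Analyticity is used to obtain generic nondegeneracy in \cite{D2} and, with the exponent as parameter, in \cite{AoKW}. The logarithmic limit as $p\to1$ is studied for scalar field equations in \cite{WaZ}.

Section 2 is devoted to the sheets and their spectrum. In Section 3 we set up the finite dimensional reduction and use it to prove Theorem \ref{th2}. The reduced problem in $\Omega$ is solved in Section 4. The a priori estimates and the interaction integrals are proved in the appendices.

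\section{Sheets and their linearization}

\subsection{Notation and function spaces}
For pairs $u=(u_1,u_2)$ and $w=(w_1,w_2)$ put
\begin{gather*}
f(u)=(|u_2|^{p-1}u_2,\,|u_1|^{q-1}u_1),\qquad u\odot w=u_1w_2+u_2w_1,\qquad \la u,w\ra=\int u\odot w,\\
\mathcal H(u)=\frac{|u_2|^{p+1}}{p+1}+\frac{|u_1|^{q+1}}{q+1},\qquad I(u)=\int\big(\nabla u_1\cdot\nabla u_2-\mathcal H(u)\big).
\end{gather*}
The pairing is bilinear, also for complex functions. We have $I'(u)w=\la-\Delta u-f(u),w\ra$, and $f'(u)$ is symmetric for $\odot$. With $a_1=\frac\Lambda{q+1}$ and $a_2=\frac\Lambda{p+1}$, the scaling $u_i\mapsto\lambda^{a_i}u_i(\lambda\,\cdot)$ preserves the system $-\Delta u=f(u)$ and multiplies the integrand of $I$ by $\lambda^\Lambda$.

In Sections 2 and 3 we fix an integer $N\ge2$ and assume
\[
\gamma:=\Lambda-N+1>1 .
\]
Besides $\T\times\R^N$ we use $\T\times\R^{N-1}$, with coordinates $(\phi,y)$, $y=(t,z)$. On both cylinders, all functions change sign under the half turn of $\T$ and are radial in $z$, and solutions belong to $H^1\cap L^\infty$. Thus $-\Delta\ge1$. The inverse $G=(-\Delta)^{-1}$ is convolution with an integrable kernel
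\begin{equation}\label{kernel}
\frac1{2\pi}\sum_{\ell\text{ odd}}e^{i\ell x}K_\ell(y),\qquad\text{which equals}\quad\frac1\pi K_1(y)\cos x+O(e^{-2|y|})\ \text{ for }|y|\ge1 .
\end{equation}
Here $K_\ell$ is the fundamental solution of $-\Delta_y+\ell^2$.

A function on $\T\times\R^{N-1}$ is \emph{$0$-symmetric} if it is even in $\phi$ and radial in $y$. In this case we set $H=\cos\phi$ and $D=N-1$. For $m\ge1$, a function on $\T\times\R^N$ is \emph{$m$-symmetric} if it depends only on $(\phi,\rho,z)$, $\phi=x-m\theta$, and is even in $\phi$. In this case we set $H=\rho^m\cos\phi$ and $D=N+2m$. An $m$-symmetric solution is \emph{positive} if both components are positive on $\{H>0\}$. For $m\ge1$ these are the helical solutions. For $m=0$ we call them \emph{sheets}.

Let $\omega=H(1+|y|)^{-\frac{D-1}2}e^{-|y|}$. Let $X_m$ be the Banach space of $m$-symmetric pairs with norm $\|u/\omega\|_\infty$, and let $\mathcal O_m$ be the open subset where $\inf u_i/\omega>0$ for $i=1,2$. The next two lemmas are proved in Appendix A.

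\begin{Lem}\label{lemX}
Let $m\ge0$.

{\rm(i)} The maps $(p,q,u)\mapsto Gf(u)\in X_m$ and $(p,q,u)\mapsto f'(u)\in L^\infty$ are real analytic on $(1,\infty)^2\times\mathcal O_m$, and $Gf'(u)$ is compact on $X_m$.

{\rm(ii)} Positive $m$-symmetric solutions belong to $\mathcal O_m$. A family of them is precompact in $X_m$ if its exponents stay in a compact subset of $(1,\infty)^2$, it is bounded in $L^\infty$, and it tends to zero uniformly as $|y|\to\infty$.
\end{Lem}

In particular, positive solutions and their derivatives up to order two are $O(e^{-|y|})$, and helical solutions satisfy $\nabla F=O(\rho^{m-1})$ near $\rho=0$.

\begin{Lem}\label{lemcpt}
The set of all $(p,q,U)$, where $(p,q)$ lies in a compact subset of $\{p,q>1,\ \Lambda>N\}$ and $U$ is a sheet for $(p,q)$, is compact in $\R^2\times\mathcal O_0$.
\end{Lem}

For a sheet $U$ let $E=\int|U_1|^{q+1}=\int|U_2|^{p+1}=\int\nabla U_1\cdot\nabla U_2$, so that $I(U)=2E/\Lambda$. Pairing the system with $t\partial_tU$ and using radial symmetry in $y$, we get
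\begin{equation}\label{poh}
\int\partial_tU_1\,\partial_tU_2=\frac12I(U)=\frac E\Lambda,\qquad \int\partial_\phi U_1\,\partial_\phi U_2=\frac{\gamma E}\Lambda .
\end{equation}

\subsection{The linearized operators}
The angular modes of a rolled-up sheet will be governed by
\[
L_s=A_s-f'(U),\qquad A_s=-\Delta+\gamma^{-1}(2is\,\partial_\phi+s^2).
\]
On the Fourier mode $e^{i\ell\phi}$ we have $A_s=-\Delta_y+(1-\gamma^{-1})\ell^2+\gamma^{-1}(\ell-s)^2$. So $A_s$ is invertible for $s$ near the real axis, and
\[
T_s=L_sA_s^{-1}=\mathrm{Id}-f'(U)A_s^{-1}
\]
is a holomorphic family of compact perturbations of the identity on $L^2$. We call $s$ a \emph{root} of $U$ if $T_s$ is not invertible. The set of roots is invariant under $s\mapsto-s$ and $s\mapsto\bar s$.

A Lyapunov--Schmidt reduction represents a holomorphic Fredholm family of index zero locally by a holomorphic square matrix. The \emph{multiplicity} of a root is the order of vanishing of its determinant. It does not depend on the reduction and is unchanged by invertible holomorphic factors. The total multiplicity inside a circle free of roots is stable under perturbations of small norm \cite{GS}. If the family depends analytically on a further parameter, so does the matrix.

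The kernel of $L_0$ contains $\partial_\phi U$ and $\partial_tU$. Suppose that they span it. Choose real $Z_1,Z_2\in C_c^\infty$, with the same parities in $\phi$ and in $t$ as $\partial_\phi U$ and $\partial_tU$ respectively, such that $\la\partial_\phi U,Z_1\ra>0$ and $\la\partial_tU,Z_2\ra>0$. For small $s$ and $b\in\mathbb C^2$, the problem
\begin{equation}\label{grushin}
L_sw=c_1Z_1+c_2Z_2,\qquad\la w,Z_i\ra=b_i\quad(i=1,2)
\end{equation}
has a unique solution $(w,c)$. We write $c=M(s)b$. The matrix $M(s)$ is a reduction of $T_s$, and $w\mapsto b$ identifies $\ker L_s$ with $\ker M(s)$. Both transposition and the reflection $\phi\mapsto-\phi$ turn $L_s$ into $L_{-s}$. Therefore
\begin{equation}\label{parity}
M_{11},\,M_{22}\ \text{ are even in }s,\qquad M_{12}=-M_{21}\ \text{ is odd in }s .
\end{equation}

\begin{Lem}\label{lemM}
If $\dim\ker L_0=2$, then $M=\operatorname{diag}(\mu_1,\mu_2)$ with $\mu_1=O(s^2)$ and $\mu_2=O(s^4)$.
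\end{Lem}

\begin{proof}
The matrix is diagonal because $L_s$ preserves parity in $t$. Its entries are even and vanish at $0$. Since $L_0(t\partial_\phi U)=-2\partial_t\partial_\phi U$, the function $w_s=\partial_tU+is\gamma^{-1}t\partial_\phi U$ satisfies
\[
L_sw_s=s^2g+O(s^3),\qquad g=\gamma^{-1}\partial_tU-2\gamma^{-2}t\,\partial_\phi^2U .
\]
We have $\la g,\partial_\phi U\ra=0$ by parity, and by \eqref{poh}
\[
\la g,\partial_tU\ra=\frac2\gamma\int\partial_tU_1\partial_tU_2-\frac2{\gamma^2}\int\partial_\phi U_1\partial_\phi U_2=0 .
\]
So $g=L_0v$ with $v$ odd in $t$, and $L_s(w_s-s^2v)=O(s^3)$. Hence $\mu_2=O(s^3)$, and $\mu_2$ is even.
\end{proof}

A sheet is called \emph{regular} if $\dim\ker L_0=2$ and the root $0$ has multiplicity at most six. By Lemma \ref{lemM}, $\mu_1$ and $\mu_2$ then vanish to order exactly two and four. At a regular sheet, $\ker L_0$ contains no nonzero $0$-symmetric function. By Lemma \ref{lemX} and the implicit function theorem, the nearby sheets form an analytic graph over $(p,q)$.

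\subsection{Exponents close to one}

\begin{Prop}\label{propone}
There is $\tau_0>0$ such that for $p=q=1+\tau$, $0<\tau<\tau_0$, there is exactly one sheet, and it is regular. Its nonzero real roots are two simple roots $\pm s_*(p)$, which satisfy
\[
s_*(p)^2\ge2p+6,\qquad\lim_{p\to1}s_*(p)^2=8 .
\]
\end{Prop}

\begin{proof}
For $p=q$ the two components of a sheet coincide, and we denote both by $U$. A sheet is obtained in the usual way, by minimizing the subcritical quotient $\|\nabla v\|_2/\|v\|_{p+1}$ on $H_0^1(\{|\phi|<\frac\pi2\})$; symmetrization in $\phi$ and in $y$ gives compactness. On pairs $(w,-w)$, $L_s$ acts as $A_s+p|U|^\tau$, which is invertible. On pairs $(w,w)$, in the variable $\xi=\sqrt\tau\,y$, it acts as $\tau\mathcal L_s$, where
\[
\mathcal L_s=\frac{-\partial_\phi^2-1}\tau-\Delta_\xi+\frac{2is\,\partial_\phi+s^2}{\gamma\tau}+V_\tau,\qquad V_\tau=\frac{1-p|U|^\tau}\tau .
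\]
Note that $\gamma\tau\to4$. Put $c_0=\frac1\pi\int_\T\cos^2\phi\,\log|\cos\phi|$. By Lemma \ref{lemgauss}, for any choice of sheets as $\tau\to0$,
\begin{equation}\label{pot}
\begin{gathered}
V_\tau\ge-C,\qquad\lim_{R\to\infty}\liminf_{\tau\to0}\inf_{|\xi|\ge R}V_\tau=\infty,\\
V_\tau\to\frac{|\xi|^2}4-\frac{N+1}2+c_0-\log|\cos\phi|\quad\text{in }L^2_{loc}.
\end{gathered}
\end{equation}

{\bf Step 1.} We find the limit operator. By expanding in the odd modes $e^{i\ell\phi}$, we see that there is $S>3$, independent of $\tau$, such that $\mathcal L_s\ge1$ for real $s$ with $|s|\ge S$. Likewise, for a large constant $K$ and all complex $|s|\le S$,
\[
\operatorname{Re}\int\bar w\,(\mathcal L_s+K)w\ \ge\ \int\frac{|\partial_\phi w|^2-|w|^2}{2\tau}+|\nabla_\xi w|^2+(1+|V_\tau|)|w|^2 .
\]
Let $g_\tau\rightharpoonup g$ in $L^2$ and $s_\tau\to s$. By this estimate and \eqref{pot}, the functions $(\mathcal L_{s_\tau}+K)^{-1}g_\tau$ are precompact in $L^2$, and their limits have the form $v_1(\xi)\cos\phi+v_2(\xi)\sin\phi$. Let $\Pi$ be the projection onto such functions. We test the equation with them and use $\frac1\pi\int_\T\cos2\phi\,\log|\cos\phi|=1$. The limit is then found to be $(\mathcal L^0_s+K)^{-1}\Pi g$, where
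\[
\mathcal L_s^0=\begin{pmatrix}\mathcal A-1+s^2/4&is/2\\-is/2&\mathcal A+s^2/4\end{pmatrix},\qquad\mathcal A=-\Delta_\xi+\frac{|\xi|^2}4-\frac{N-1}2 .
\]
The limit operator is compact. Hence $(\mathcal L_s+K)^{-1}\to(\mathcal L_s^0+K)^{-1}\Pi$ in norm, uniformly for $|s|\le S$.

{\bf Step 2.} We count the roots. The eigenvalues of $\mathcal A$ are $l=0,1,2,\dots$. On functions radial in $z$ the first two are simple. On the eigenspace of $l$, the determinant of the $2\times2$ matrix $\mathcal L^0_s$ is
\[
\Big(l-1+\frac{s^2}4\Big)\Big(l+\frac{s^2}4\Big)-\frac{s^2}4 .
\]
It equals $s^2(s^2-8)/16$ for $l=0$ and $s^4/16$ for $l=1$, and it is positive for real $s$ if $l\ge2$. So the real roots of $\mathcal L^0_s$ are $0$, with multiplicity six and a two-dimensional kernel, and the simple roots $\pm\sqrt8$.

We apply the stability of the multiplicity to $\mathrm{Id}-K(\mathcal L_s+K)^{-1}$. For small $\tau$ the sheet is regular. The root $0$ then has multiplicity exactly six, so there is no other root near $0$. There is one simple root near each of $\pm\sqrt8$, which is real by symmetry, and there is no other real root.

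{\bf Step 3.} We prove uniqueness. The difference of two distinct sheets solves $\mathcal L_0w=0$, with $V_\tau$ replaced by a function lying between the two potentials. This function also satisfies \eqref{pot}. If this happened along a sequence $\tau\to0$, the normalized differences would converge to $v(\xi)\cos\phi$ with $v\ne0$ radial and $\mathcal Av=v$. But radial eigenfunctions of $\mathcal A$ have even eigenvalues.

{\bf Step 4.} We bound $s_*$ from below. For $s>0$ let $w=U-\frac{2i}s\partial_\phi U$. Since $L_0U=-(p-1)|U|^\tau U$ and $L_0\partial_\phi U=0$,
\[
\int\bar w\,L_sw=-(p-1)E+\frac{s^2\|U\|_2^2-4\|\partial_\phi U\|_2^2}\gamma\le\frac E\Lambda\,(s^2-2p-6).
\]
Here we used $\|U\|_2\le\|\partial_\phi U\|_2$, \eqref{poh} and $(p-1)\Lambda=2(p+1)$. The scalar operator $L_s$ is self-adjoint for real $s$ and positive for large $s$. So there is a root in $[\sqrt{2p+6},\infty)$, and it must be $s_*(p)$.
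\end{proof}

\subsection{Continuation in the exponents}
The function $s_*$ is analytic on $(1,1+\tau_0)$, and it is not constant by Proposition \ref{propone}. Hence there are numbers $p_0$ arbitrarily close to $1$ with $s_*'(p_0)\ne0$. Fix one of them. Fix also $p_1,q_1>p_0$ with $\Lambda(p_1,q_1)>N$, and consider the segment
\begin{equation}\label{segment}
(p,q)=(1-\sigma)(p_0,p_0)+\sigma(p_1,q_1),\qquad0\le\sigma\le1 .
\end{equation}
Since $\Lambda$ decreases in both exponents, $\Lambda>N$ on the whole segment.

\begin{Prop}\label{propcont}
For all but finitely many $\sigma_0\in(0,1)$ there is an analytic family of regular sheets $U_\sigma$, defined for $\sigma$ near $\sigma_0$, with the property
\begin{equation}\label{nonres}
\text{no real }s\ne0\text{ is a root of }U_\sigma\text{ for all }\sigma\text{ in an open interval.}
\end{equation}
\end{Prop}

\begin{proof}
We use the analytic continuation theorem of Dancer \cite{D1} and Buffoni and Toland \cite[Theorem 9.1.1]{BT}, in the form of a global implicit function theorem (see also \cite{CWW}). It reads as follows. Let $\mathcal F(\sigma,u)$ be real analytic from an open subset $\mathcal U$ of $\R\times X$ to $X$, with $\mathrm{Id}-D_u\mathcal F$ compact. Then the local curve of zeros through a zero where $D_u\mathcal F$ is invertible extends to a continuous curve of zeros, which has a nonconstant real analytic reparametrization near each parameter value. This curve is either a closed loop, or neither of its halves stays in a compact subset of $\mathcal U$. A point where $D_u\mathcal F$ is invertible is visited at most once (once per period, for a loop).

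We apply this to $\mathcal F=u-Gf(u)$, with $u\in\mathcal O_0$ and $\sigma$ near $[0,1]$. The curve starts at the unique sheet with $\sigma=0$, where it crosses $\{\sigma=0\}$. It cannot cross back, so it is not a loop and one half of it stays in $\{\sigma>0\}$. By Lemma \ref{lemcpt} this half reaches $\sigma=1$. We obtain a compact path over $[0,1]$.

Each of the three conditions
\[
\dim\ker T_0\ge3,\qquad\text{the root $0$ has multiplicity at least seven},\qquad\text{a given $s$ is a root}
\]
is locally the vanishing of finitely many analytic functions of the path parameter. So each holds either on the whole path or at finitely many points. The first two fail at $\sigma=0$. Thus all but finitely many points of the path are regular sheets, and near such a point the path lies on an analytic graph $U_\sigma$.

If \eqref{nonres} failed, some real $s\ne0$ would be a root along the whole path, and so $s=\pm s_*(p_0)$. Near $(p_0,p_0)$ the simple root $s_*$ extends to an analytic function of $(p,q)$. This function is symmetric, as one sees by exchanging the components. Its derivative along the segment at $\sigma=0$ is therefore $\frac12(p_1+q_1-2p_0)s_*'(p_0)\ne0$, a contradiction.
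\end{proof}

\section{Finite dimensional reduction and helical solutions}

\subsection{The reduction lemma}
We use the same reduction twice, so we state it in a form that covers both cases. Let $\mathcal M_k$ be a sequence of flat manifolds, either $\T\times\R^N$ or dilations of $\Omega$. Each carries a class of symmetric functions and a constant multiple of the Lebesgue measure. Let $Y$ be the space of symmetric pairs in $L^2\cap L^\infty$. The exponents may depend on $k$, provided that they converge in $(1,\infty)^2$. We assume the following.

\begin{itemize}
\item[(a)] $G=(-\Delta)^{-1}$, with Neumann conditions if there is a boundary, is bounded on $Y$ uniformly in $k$.
\item[(b)] The symmetric functions are described in charts whose domains exhaust one of our two cylinders. Locally uniformly in these charts, the density tends to $1$ and $\Delta$ tends to an elliptic operator $\Delta_\infty$ with constant coefficients.
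\item[(c)] $W$ solves $-\Delta_\infty W=f(W)$, and $\Psi_1,\dots,\Psi_l$ is a basis of the kernel of its linearization in the symmetry class. The functions $Z_1,\dots,Z_l\in C_c^\infty$ converge as $k\to\infty$, and in the limit the matrix $\la\Psi_i,Z_j\ra$ is invertible.
\item[(d)] $w_k$ is supported in the chart and satisfies the boundary condition. Moreover $|w_k|\le Ce^{-c|y|}$, $w_k\to W$ locally uniformly, and $\varepsilon_k:=\|\Delta w_k+f(w_k)\|_Y\to0$.
\end{itemize}

\begin{Lem}\label{lemLS}
For large $k$, the problem
\begin{equation}\label{aux}
-\Delta u-f(u)=\sum_ic_iZ_i,\qquad u=w_k+\psi,\qquad\la\psi,Z_i\ra=0
\end{equation}
has a unique solution $(\psi,c)$ in a fixed small ball of $Y\times\R^l$. It satisfies
\[
\|\psi\|_Y+\|\Delta\psi\|_Y+|c|\le C\varepsilon_k,\qquad I(u)=I(w_k)+O(\varepsilon_k^2).
\]
If the data depend continuously, or in a $C^1$ way, on parameters, then so does $(u,c)$.
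\end{Lem}

\begin{proof}
The map $(\psi,c)\mapsto\big(\psi-Gf'(w_k)\psi-\sum c_iGZ_i,\ (\la\psi,Z_i\ra)_i\big)$ is Fredholm of index zero on $Y\times\R^l$. We claim that its inverse exists and is uniformly bounded. Otherwise there are $(\psi_k,c^k)$ of norm one whose images $(g_k,b_k)$ tend to zero. The Laplacian of $\psi_k-g_k$ is bounded. So along a subsequence $\psi_k$ converges locally uniformly to some $\psi\in L^2\cap L^\infty$ with
\[
-\Delta_\infty\psi-f'(W)\psi=\sum c_iZ_i,\qquad\la\psi,Z_i\ra=0 .
\]
Pairing with the $\Psi_j$ gives $c=0$, and then $\psi=0$ by (c). Since $f'(w_k)$ is uniformly small outside compact subsets of the cylinder, $f'(w_k)\psi_k\to0$ in $Y$. By (a), $\psi_k\to0$ in $Y$, a contradiction.

The map $f$ is $C^1$ on $Y$, and its derivative is uniformly continuous on bounded sets. The contraction principle and the implicit function theorem, applied to $u=G(f(u)+\sum c_iZ_i)$, give the solution, its estimate and its dependence on parameters. Finally $I(u)-I(w_k)=I'(w_k)\psi+O(\|\psi\|_{H^1}^2)=O(\varepsilon_k^2)$.
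\end{proof}

The lemma holds along arbitrary sequences, so its conclusions are uniform in the parameters used below.

\subsection{Rolling up a sheet}
Let $U_\sigma$ be given by Proposition \ref{propcont}. We choose a small compact interval $\mathcal J$ centered at $\sigma_0$, functions $Z_1,Z_2$ and a number $\delta\in(0,\frac14)$ with the following property: for $\sigma\in\mathcal J$ and $|s|\le\delta$, problem \eqref{grushin} is uniquely solvable, and $\mu_1/s^2$ and $\mu_2/s^4$ do not vanish.

On $m$-symmetric functions,
\[
\Delta=\partial_\rho^2+\rho^{-1}\partial_\rho+\Delta_z+(1+m^2\rho^{-2})\,\partial_\phi^2 .
\]
For $r>0$ put $t=\rho-mr$ and $\varkappa=\sqrt{1+r^{-2}}$. As $m\to\infty$, this operator tends to $\varkappa^2\partial_\phi^2+\partial_t^2+\Delta_z$. The corresponding system is solved by
\begin{equation}\label{dil}
U^r_i(\phi,t,z)=\varkappa^{a_i}U_{\sigma,i}(\phi,\varkappa t,\varkappa z).
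\end{equation}
We apply the same dilation to $Z_1,Z_2$, without changing their names.

\begin{Prop}\label{proproll}
For large $m$ there is a compact connected set $\mathcal C_m$ of pairs $(\sigma,r)$ which projects onto $\mathcal J$, and a continuous map $\mathcal C_m\to X_m$ which assigns to $(\sigma,r)$ a helical solution $F$ with exponents \eqref{segment}. As $m\to\infty$, uniformly on $\mathcal C_m$,
\[
r^2-(\gamma-1)\to0,\qquad\|F-U^r(\phi,\rho-mr,z)\|_\infty\to0 .
\]
\end{Prop}

\begin{proof}
Let $\sigma\in\mathcal J$ and $\frac12\le r/\sqrt{\gamma-1}\le2$. We apply Lemma \ref{lemLS} to $m$-symmetric functions, with $k=m$ and the Lebesgue measure divided by $2\pi mr$. We take $w=\chi(t/\sqrt m)U^r$, where $\chi\ge0$ is a cutoff equal to $1$ near $0$. The error is $O(1/m)$, and (a) follows from \eqref{kernel}. Among functions even in $\phi$, the limit kernel is spanned by $\partial_tU^r$. We obtain $F=w+\psi$ and $c$, continuous in $(\sigma,r)$, with $-\Delta F-f(F)=cZ_2$.

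We pair this equation with $\rho\,\partial_\rho F$, which is justified by a cutoff since $F\in H^2$. This gives
\[
c\,\la Z_2,\rho\,\partial_\rho F\ra=2\int\Big(\partial_\rho F_1\partial_\rho F_2+\frac{m^2}{\rho^2}\partial_\phi F_1\partial_\phi F_2\Big)-2I(F).
\]
The coefficient of $c$ is $mr\big(\la Z_2,\partial_tU^r\ra+o(1)\big)>0$. By \eqref{poh}, the right side converges uniformly to
\[
2\int\big(r^{-2}\partial_\phi U^r_1\partial_\phi U^r_2-\partial_tU^r_1\partial_tU^r_2\big)=\frac{2E}\Lambda\,\varkappa^{\gamma-2}\Big(\frac{\gamma-1}{r^2}-1\Big).
\]
So $c$ has opposite signs at the two ends of the range of $r$, and its zeros satisfy $r^2=\gamma-1+o(1)$. The zero set separates the top of the parameter rectangle from its bottom. Hence it contains a compact connected set $\mathcal C_m$ joining the other two sides.

On $\mathcal C_m$, $F$ solves \eqref{limit}. On $\{H>0\}$ we have $w_i\ge0$, so the negative parts $F_i^-$ are $o(1)$ in $L^\infty$ there. Testing with them on this set gives $\|F_1^-\|_2\le o(1)\|F_2^-\|_2$ and $\|F_2^-\|_2\le o(1)\|F_1^-\|_2$. They therefore vanish, and $F$ is positive by the strong maximum principle. Continuity in $X_m$ follows from continuity in $Y$ and Lemma \ref{lemX}(ii).
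\end{proof}

\subsection{Nondegeneracy}

\begin{Prop}\label{propnd}
For each large $m$ there is a finite subset of $\mathcal J$ such that the solutions of Proposition \ref{proproll} are nondegenerate whenever $\sigma$ lies outside it.
\end{Prop}

\begin{proof}
{\bf Step 1.} We separate the modes. Every function on $\T\times\R^N$ is a sum of terms $e^{ij\theta}w(\phi,\rho,z)$, $j\in\mathbb Z$. On such a term the linearized operator acts as $L_{m,j/m}$, where
\[
L_{m,s}=A_{m,s}-f'(F),\qquad A_{m,s}=-\partial_\rho^2-\rho^{-1}\partial_\rho-\Delta_z-\partial_\phi^2-\frac{m^2}{\rho^2}(\partial_\phi-is)^2 .
\]
We define $A_{m,s}$ by its form, for real $s$ and for complex $|s|\le\frac14$. The real part of the form dominates $\int|\partial_\rho w|^2+|\nabla_zw|^2+|\partial_\phi w|^2$. For $|s|\le\frac14$ and odd $\ell$ we have $\operatorname{Re}(\ell-s)^2\ge\ell^2/2$. So on this disc the form domain is fixed and $A_{m,s}^{-1}$ is holomorphic. Put $T_{m,s}=\mathrm{Id}-f'(F)A_{m,s}^{-1}$.

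Take points of $\mathcal C_m$ with $m\to\infty$ and $\sigma$ convergent. We regard all operators as acting on $L^2(\T\times\R^{N-1})$, by multiplying functions by $\sqrt{\rho/mr}$ and extending them by zero. Since $r^2\varkappa^2\to\gamma$, the local limit of $L_{m,s}$ is $\varkappa^2L_s$, conjugated by the dilation \eqref{dil}. We suppress this dilation and the factor $\varkappa^2$.

Let $g_m\rightharpoonup g$ and $s_m\to s$. Then $A_{m,s_m}^{-1}g_m$ is bounded in $L^2$ and in $H^1_{loc}$, and passing to the limit in its equation shows that it tends to $A_s^{-1}g$ in $L^2_{loc}$. Moreover $f'(F)$ converges uniformly to $f'(U)$, which vanishes at infinity. It follows that
\begin{equation}\label{Tconv}
\|T_{m,s}-T_s\|\to0\qquad\text{uniformly for $s$ in bounded real sets and for }|s|\le\delta .
\end{equation}
For the same reason, the functionals $g\mapsto\la A_{m,s}^{-1}g,Z_i\ra$ converge in norm. Hence \eqref{grushin}, with $L_{m,s}$ in place of $L_s$, is uniquely solvable for $|s|\le\delta$. It defines a holomorphic matrix $M^m(s)$, which converges uniformly to $\operatorname{diag}(\mu_1,\mu_2)$ and satisfies \eqref{parity}.

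{\bf Step 2.} We show that for large $m$, at every point of $\mathcal C_m$, the only roots in $|s|\le\delta$ are $0$ and $\pm1/m$. By compactness of $\mathcal J$ it suffices to argue along sequences as in Step 1.

The function $\partial_\phi F$ is odd in $\phi$ and lies in $\ker L_{m,0}$, so $M^m_{11}(0)=0$. By \eqref{parity} we can write
\[
M^m=\begin{pmatrix}s^2\alpha&s\beta\\-s\beta&M_{22}^m\end{pmatrix},\qquad\det M^m=s^2h,\qquad h=\alpha M^m_{22}+\beta^2,
\]
with $\alpha,\beta,h$ even and holomorphic. Uniformly on the disc, $\alpha\to\mu_1/s^2$, $\beta\to0$ and $h\to\mu_1\mu_2/s^2$. Thus $\alpha$ is bounded away from zero, and by Rouch\'e's theorem $h$ has exactly four zeros in the disc.

Put $V=\frac m\rho\partial_\phi F$ and $\psi_\pm=\partial_\rho F\mp iV$. Then $(\partial_{y_1}\pm i\partial_{y_2})F=e^{\pm i\theta}\psi_\pm$, so $\psi_\pm\in\ker L_{m,\pm1/m}$. Let $b_i^\pm=\la\psi_\pm,Z_i\ra$. These four numbers have nonzero limits. The vector $b^+$ is a right null vector of $M^m(1/m)$, and $b^-$ is a left null vector. Differentiating \eqref{grushin} in $s$ and pairing with $\psi_-$ gives
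\begin{equation}\label{deriv}
b^-\cdot(M^m)'(1/m)\,b^+=\big\la2m^2\rho^{-2}(i\partial_\phi+m^{-1})\psi_+,\psi_-\big\ra .
\end{equation}
After an integration by parts in $\phi$, the right side is a constant multiple of
\begin{multline*}
\int\frac1\rho\Big[-\frac m\rho\,\partial_\rho(\partial_\phi F\odot\partial_\phi F)+\frac1m(\partial_\rho F\odot\partial_\rho F+V\odot V)\Big]d\phi\,d\rho\,dz\\
=\frac1m\int\frac1\rho\big(\partial_\rho F\odot\partial_\rho F-V\odot V\big)\,d\phi\,d\rho\,dz .
\end{multline*}
The last integral equals $\int(\Delta F+f(F))\odot\partial_\rho F\,d\phi\,d\rho\,dz$, so it is zero. There are no boundary terms at $\rho=0$, because $\nabla F=O(\rho^{m-1})$.

The adjugate of $M^m(1/m)$ is a multiple of $b^+(b^-)^T$. Hence the vanishing of \eqref{deriv} shows that $\det M^m$ has at least a double zero at $1/m$. By evenness the same holds at $-1/m$. These are all four zeros of $h$, which proves the claim. By the maximum principle $h(s)/(s^2-m^{-2})^2$ is uniformly bounded, so we also get $h(0)=O(m^{-4})$.

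{\bf Step 3.} We show that the kernels at these three roots are one-dimensional. At $s=\pm1/m$ this holds because $M^m_{11}\ne0$. The first row of $M^m(1/m)b^+=0$ reads $m^{-1}\alpha b_1^++\beta b_2^+=0$, so $|\beta(1/m)|\ge c/m$. Since $\beta$ is even and bounded on the disc, $\beta(0)=\beta(1/m)+O(m^{-2})$. Therefore
\[
\alpha(0)M^m_{22}(0)=h(0)-\beta(0)^2\ne0
\]
for large $m$, and the kernel at $s=0$ is one-dimensional too. So the modes $|j|\le\delta m$ contribute exactly $\partial_xF$, $\partial_{y_1}F$ and $\partial_{y_2}F$ to the kernel. In particular the kernel contains no nonzero $m$-symmetric function. By Lemma \ref{lemX}, near each of our solutions the solution set in $\R\times X_m$ is an analytic graph over $\sigma$.

{\bf Step 4.} We treat the other modes. For real $s$ and $\rho\le2mr$ we have $\ell^2+m^2\rho^{-2}(\ell-s)^2\ge cs^2$. For $\rho\ge2mr$ we have $f'(F)=o(1)$. Hence $\|f'(F)A_{m,s}^{-1}\|\le C/|s|+o(1)$, and there are no real roots with $|s|\ge S$, for some $S$ independent of $m$.

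Next, if $m$ is large and $\delta\le|j|/m\le S$, then $T_{m,j/m}$ is invertible at some point of $\mathcal C_m$. Otherwise this fails along a sequence with $j/m\to s\ne0$. By \eqref{nonres}, $T_s$ is invertible for some $\sigma\in\mathcal J$. Each $\mathcal C_m$ has a point over this $\sigma$, and \eqref{Tconv} gives a contradiction.

Now fix $m$ and such a $j$. On each local graph of Step 3, $T_{m,j/m}$ is analytic in $\sigma$. So it is singular either on the whole graph or at isolated points. The points of $\mathcal C_m$ where the first case occurs form an open and closed subset. This subset is not all of $\mathcal C_m$, so it is empty. By compactness, $T_{m,j/m}$ is singular for only finitely many values of $\sigma$. There are finitely many $j$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
At a nondegenerate helical solution the kernel has no nonzero $m$-symmetric element. By Lemma \ref{lemX} and the implicit function theorem, the solution persists in $\mathcal O_m$ for nearby exponents. The dimension of the kernel is upper semicontinuous, so the new solutions are nondegenerate. Hence $\mathcal E$ is relatively closed.

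Fix $N\ge2$, and let $\mathcal E_N=\mathcal E\cap\{N<\Lambda<N+1\}$. By Propositions \ref{propcont} and \ref{propnd}, all but finitely many points of a segment \eqref{segment} have a neighborhood in the segment that meets $\mathcal E_N$ in a finite set. So $\mathcal E_N$ meets the segment in a countable set. The same is then true of every ray from $(p_0,p_0)$ into $\{p,q>p_0\}$. One of these rays is the diagonal, and polar coordinates show that $\mathcal E_N\cap\{p,q>p_0\}$ has measure zero. We let $p_0\to1$ along a sequence, take the union over $N$, and add the curves on which $\Lambda$ is an integer. \qed

\section{The reduced problem}

Fix $(p,q)\notin\mathcal E$ with $\Lambda<n$. Then $N=\lfloor\Lambda\rfloor$ satisfies $2\le N\le n-1$ and $N<\Lambda<N+1$. Let $F$ be a nondegenerate helical solution of \eqref{limit}. Note that $I(F)=\frac2\Lambda\int|F_1|^{q+1}>0$. Fix $\eta\in(0,\frac12]$ with $1+2\eta\le\min\{p,q\}$.

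\subsection{The Ansatz}
Write the points of $\R^n$ as $(\varrho e^{i\vartheta},z,z')\in\R^2\times\R^{N-2}\times\R^{n-N}$. Put $\zeta=|z'|$ if $n-N\ge2$, and $\zeta=z'$ if $n-N=1$. We work with functions of $(\vartheta,\varrho,|z|,\zeta)$ which change sign under $\vartheta\mapsto\vartheta+\pi/k$. Let $\Sigma\subset\R^N$ be the image of $\Omega$ in the variables $(\varrho,z,\zeta)$, and let
\[
\mathcal W=\varrho^{N+1-\Lambda}\zeta^{n-N-1}.
\]

By {\bf (D)}, the maximum of $\mathcal W$ on $\overline\Sigma\cap\{z=0\}$ is positive. Since $\partial_\varrho\mathcal W>0$ where $\mathcal W>0$, it is attained only on $\partial\Sigma$. Near the maximum points $\partial\Sigma\cap\{z=0\}$ is a smooth curve, because by symmetry $\nu$ is tangent to $\{z=0\}$. At these points $\partial_\nu\mathcal W>0$. The level curves of $\mathcal W$ are not closed, so each component of the set of maximum points is a point or an arc. By enlarging one component slightly, we find a compact arc $\Gamma\subset\partial\Sigma\cap\{z=0\}$ such that
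\begin{equation}\label{arc}
\mathcal W>0\ \text{ and }\ \partial_\nu\mathcal W>0\ \text{ on }\Gamma,\qquad\max_{\partial\Gamma}\mathcal W<\max_\Gamma\mathcal W .
\end{equation}

The parameters of the Ansatz are
\[
P\in\Gamma,\qquad\tfrac14\log k\le d\le\log k,\qquad\varphi\in\T .
\]
They determine a center $Q$ and a scale $\lambda\asymp k$ through $Q=P-\frac d\lambda\nu(P)$ and $\lambda=k/\varrho(Q)$. Near $Q$ we use the Fermi coordinates
\[
\Phi(y_1,\hat y)=e(\hat y)+\Big(y_1-\frac d\lambda\Big)\nu(e(\hat y)),\qquad\hat y=(y_2,z).
\]
Here $y_2$ corresponds to the direction of $\Gamma$, and $e$ is the exponential map of $\partial\Sigma$ at $P$, composed with the symmetric linear map near the identity that makes $D\Phi(0)$ an isometry. The map $\Phi$ commutes with $O(N-2)$. On the dilated domain $\lambda\Omega$ we take the chart given by
\[
\vartheta=\frac{x+\varphi}k,\qquad(\varrho,z,\zeta)=\Phi(y/\lambda),\qquad x\in\T,\quad|y|<2\sqrt k,\quad y_1<d .
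\]
We normalize the measure so that its density is $1$ at $y=0$. In this chart the boundary is $\{y_1=d\}$, and $\partial_{y_1}$ is its unit normal. The metric and the density differ from the flat ones by $O(|y|/k)$, and their first derivatives are $O(1/k)$.

Let $R(x,y)=(x,2d-y_1,\hat y)$, and let $\chi$ be a cutoff equal to $1$ for $|y|\le\frac12\sqrt k$ and to $0$ for $|y|\ge\sqrt k$. The approximate solution is
\[
w=\chi F+(\chi F)\circ R .
\]
It satisfies the Neumann condition exactly. Since $|(2d-y_1,\hat y)|\ge|y|$ for $y_1\le d$, the function $w$ and its derivatives up to order two are $O(e^{-|y|})$. With Lemma \ref{lemint} we get
\begin{equation}\label{error}
\|\Delta w+f(w)\|_Y\le C\big(k^{-1}+e^{-(1+\eta)d}\big).
\end{equation}

\begin{Lem}
The Neumann inverse $G$ on $\lambda\Omega$ is bounded on $Y$, uniformly in $k$.
\end{Lem}

\begin{proof}
On $\lambda\Omega$ the distance to the axis is at most $Ck$. Wirtinger's inequality in $\vartheta$ gives $\int|\nabla v|^2\ge c\int v^2$ for symmetric $v$, and hence the bound in $L^2$. If the bound in $L^\infty$ failed, there would be symmetric $v_k$ with $\partial_\nu v_k=0$, $\|v_k\|_\infty=1$ and $\|\Delta v_k\|_\infty\to0$. By the symmetry, $v_k$ takes the values $1$ and $-1$ at two points a bounded distance apart. Centered at one of them, a subsequence converges to a nonconstant bounded harmonic function, either on $\R^n$ or on a half-space with the Neumann condition. This contradicts Liouville's theorem.
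\end{proof}

So Lemma \ref{lemLS} applies with $W=F$, $l=3$, and functions $Z_i$ that are fixed in the chart. We scale the solution $w+\psi$ of \eqref{aux} back to $\Omega$ and call it $u_{P,d,\varphi}$. It is of class $C^1$ in the parameters. A change of $\varphi$ only rotates it, so the reduced energy
\[
J_k(P,d)=I(u_{P,d,\varphi}),
\]
computed on $\Omega$ with the Lebesgue measure, does not depend on $\varphi$.

\begin{Lem}\label{lemcrit}
If $k$ is large and $(P,d)$ is an interior critical point of $J_k$, then $u_{P,d,\varphi}$ solves \eqref{main}.
\end{Lem}

\begin{proof}
Let $D_1,D_2,D_3$ be the derivatives in $\varphi$, in $d$, and along $\Gamma$ with speed $1/\lambda$. We compute them on $\Omega$ and read the result in the chart. Then $D_1w$, $D_2w$, $D_3w$ converge locally uniformly to $-\partial_xF$, $\partial_{y_1}F$, $-\partial_{y_2}F$. Differentiating $\la\psi,Z_i\ra=0$ gives $\la D_j\psi,Z_i\ra=O(\|\psi\|_\infty)=o(1)$. So the matrix $\la Z_i,D_j(w+\psi)\ra$ is invertible. At a critical point, $\sum_ic_i\la Z_i,D_j(w+\psi)\ra=0$ for $j=1,2,3$. Hence $c=0$.
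\end{proof}

\subsection{Expansion of the reduced energy}

\begin{Prop}\label{propJ}
There are constants $A,B>0$ such that, uniformly in $(P,d)$ as $k\to\infty$,
\[
J_k(P,d)=A\,k^{\Lambda-N}\,\mathcal W(P)\Big[I(F)-b(P)\frac dk-(B+o(1))\,d^{-\frac{N-1}2}e^{-2d}+O\Big(\frac1k\Big)\Big],
\]
where $b=I(F)\,\varrho\,\partial_\nu\log\mathcal W>0$ on $\Gamma$.
\end{Prop}

\begin{proof}
We first compute on $\lambda\Omega$ with the normalized measure. By Lemma \ref{lemLS} and \eqref{error},
\[
I(w+\psi)=I(w)+O\big(k^{-2}+e^{-2(1+\eta)d}\big).
\]
Replacing the metric and the density by the flat ones and removing the cutoff changes $I(w)$ by $O(1/k)$. The result is the energy of $F+F\circ R$ on $\{y_1<d\}$, which is half of its energy on the whole cylinder. By Lemma \ref{lemint},
\[
I(w+\psi)=I(F)-(B+o(1))\,d^{-\frac{N-1}2}e^{-2d}+O(1/k).
\]
Returning to $\Omega$ multiplies the energy by a constant times
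\[
\lambda^{\Lambda-N}\varrho(Q)\,\zeta(Q)^{n-N-1}=k^{\Lambda-N}\mathcal W(Q).
\]
Finally $\mathcal W(Q)=\mathcal W(P)-\frac dk\,\varrho(P)\,\partial_\nu\mathcal W(P)+O(d^2/k^2)$.
\end{proof}

\subsection{Existence of a critical point}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $\mathcal E$ be the set of Theorem \ref{th2}. We maximize $J_k$ on $\Gamma\times[\frac14\log k,\log k]$. For fixed $P$, the bracket in Proposition \ref{propJ}, minus $I(F)$, is
\[
\begin{cases}
\le-c\,k^{-1/2}(\log k)^{-\frac{N-1}2}&\text{at }d=\frac14\log k,\\[1mm]
-b(P)\frac{\log k}{2k}+O(1/k)&\text{at }d=\frac12\log k,\\[1mm]
-b(P)\frac{\log k}k+O(1/k)&\text{at }d=\log k .
\end{cases}
\]
For large $k$ the middle value is the largest, so the maximum is not attained at an end of the range of $d$. Since $k^{N-\Lambda}J_k\to A\,I(F)\,\mathcal W(P)$ uniformly, \eqref{arc} shows that it is not attained with $P\in\partial\Gamma$ either.

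By Lemma \ref{lemcrit}, the maximum point gives a bounded weak solution $u^k$ of \eqref{main}. It belongs to $C^2(\overline\Omega)^2$ by elliptic regularity. By construction, $\|u^k_i\|_\infty=\lambda^{a_i}(\|F_i\|_\infty+o(1))$. Moreover $\int_\Omega\nabla u_1^k\cdot\nabla u_2^k=\frac\Lambda2I(u^k)\asymp k^{\Lambda-N}$.
\end{proof}

\appendix

\section{Basic estimates for the profiles}

\begin{proof}[\bf Proof of Lemma \ref{lemX}]
Continuous $m$-symmetric functions vanish on the boundary of $\{H>0\}$. On this set the maximum principle holds for $-\Delta-c$ whenever $c<1$. For $v=v(\rho,z)$, or $v=v(y)$ if $m=0$, we have
\begin{equation}\label{lift}
-\Delta(Hv)=H(-\Delta_Dv+v),
\end{equation}
where $\Delta_D$ is the Laplacian of $\R^D$. For $m\ge1$ we regard $\rho$ as the radial variable of $\R^{2m+2}$.

For $\epsilon>0$ let $Y_\epsilon$ be the space of $m$-symmetric pairs with norm $\sup|g|\,e^{(1+\epsilon)|y|}/|H|$. Let $B_j=\{|y|\le j,\ \rho\ge1/j\}$, $j\ge2$, where the second condition is dropped if $m=0$. We use \eqref{lift}, comparison, and the asymptotics of the fundamental solution of $-\Delta_D+1$. They show that $G:Y_\epsilon\to X_m$ is bounded, that $G(H1_{B_j})$ is comparable to $\omega$ on $\{H>0\}$, and that the norm of $g\mapsto G(g1_{B_j^c})$ tends to zero as $j\to\infty$.

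If $g_k$ is bounded in $Y_\epsilon$, a subsequence of $G(g_k1_{B_j})$ converges in $C^1_{loc}$. The differences from the limit are then $o(1)|H|$ on $B_j$, and they are harmonic outside $B_j$. Comparison with $G(H1_{B_j})$ gives convergence in $X_m$. Hence $G:Y_\epsilon\to X_m$ is compact.

(i) For $u=\omega v\in\mathcal O_m$ we have $f_1(u)=\omega|\omega|^{p-1}v_2^p$ and $|u_2|^{p-1}=|\omega|^{p-1}v_2^{p-1}$, and similarly for the other component. Since $\inf v_i>0$, these formulas extend to bounded holomorphic maps on a complex neighborhood of $(p,q,v)$. They take values in $Y_\epsilon$, for small $\epsilon$, and in $L^\infty$ respectively. This proves (i).

(ii) Choose $\kappa<1$ with $\kappa\min\{p,q\}>1$. The solutions are uniformly Lipschitz, and for $m\ge1$ they vanish on $\{\rho=0\}$. So they are uniformly small outside $B_j$ when $j$ is large, and $v=u_1+u_2$ satisfies $-\Delta v\le(1-\kappa^2)v$ on $\{H>0\}\setminus B_j$. By \eqref{lift}, $He^{-\kappa\sqrt{1+|y|^2}}$ satisfies the opposite inequality. On $B_j$ we have $|v|\le C|H|$. Therefore
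\begin{equation}\label{barrier}
|u|\le C|H|e^{-\kappa|y|}.
\end{equation}
So $f(u)$ is bounded in some $Y_\epsilon$, and the family $u=Gf(u)$ is precompact in $X_m$. By Hopf's lemma, $u_i\ge cH$ on $B_2\cap\{H>0\}$. Since $u_i$ is superharmonic on $\{H>0\}$, it follows that $u_i\ge c'G(H1_{B_2})\ge c''\omega$ there.
\end{proof}

Sheets are monotone:
\begin{equation}\label{mono}
\partial_\phi U_i<0\ \text{ for }0<\phi<\tfrac\pi2,\qquad\partial_tU_i<0\ \text{ for }t>0,\ |\phi|<\tfrac\pi2 .
\end{equation}
This is the standard conclusion of the method of moving planes for cooperative systems \cite{BN,BS}. The method applies in the slab $\{|\phi|<\frac\pi2\}$ because $-\Delta\ge1$ there and $f'(U)\to0$ at infinity. Indeed, the linear system for the reflected differences then satisfies the maximum principle on every open set that meets a fixed large ball in a set of small measure.

\begin{proof}[\bf Proof of Lemma \ref{lemcpt}]
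Let $U^k$ be sheets with convergent exponents. We work in the slab $|\phi|<\frac\pi2$ and put $\Theta_k=(U_1^k)^{1/a_1}+(U_2^k)^{1/a_2}$.

{\bf Step 1.} We show that $U^k$ is bounded outside $\{|\phi|<1,\ |y|<1\}$. By \eqref{mono} it suffices to bound $\Theta_k$ at a point $(0,y)$ with $|y|=1$ and at the point $(1,0)$. Suppose that $\Theta_k\to\infty$ at one of them. Parametrize the segment from the origin to that point by $r\in[0,1]$, and put $R_k=\Theta_k(1)/4$. As in the doubling lemma of \cite{PQS}, iterating $r\mapsto r-R_k/\Theta_k(r)$ from $r=1$ gives $r_k\in[\frac12,1]$ with
\[
\Theta_k\big(r_k-R_k/\Theta_k(r_k)\big)\le2\Theta_k(r_k).
\]
We rescale at this point by the factor $\Theta_k(r_k)$. By \eqref{mono}, we obtain in the limit a bounded positive solution on $\R^N$.

In the first case the limit depends on only two variables. This is impossible, because positive superharmonic functions on $\R^2$ are constant. In the second case it is monotone in $\phi$, and its limit as $\phi\to-\infty$ is a positive radial solution on $\R^{N-1}$. For $N\le3$ this is impossible for the same reason. For $N\ge4$ it contradicts Mitidieri's theorem \cite{M}, by which there is no positive radial entire solution with $p,q>1$ in a dimension smaller than $\Lambda$.

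{\bf Step 2.} We show that $U^k\to0$ as $|y|\to\infty$, uniformly in $k$. Otherwise, by Step 1 and \eqref{mono}, there are $t_k\to\infty$ such that a subsequence of $U^k(\phi,t+t_k,z)$ converges locally to a positive solution $\bar U(\phi)$ independent of $y$.

Let $G_+$ be the Dirichlet Green operator of the half slab $\{t>0\}$. Put $v=-\partial_tU^k>0$, $A=(p(U_2^k)^{p-1})^{1/2}$ and $B=(q(U_1^k)^{q-1})^{1/2}$. Then $v_1=G_+(A^2v_2)$ and $v_2=G_+(B^2v_1)$. Schur's test with the functions $Av_2$ and $Bv_1$ gives $\|BG_+A\|\le1$ on $L^2$. After translation $G_+$ increases to the Green operator $G$ of the slab, so $\|\bar BG\bar A\|\le1$ for the limit coefficients. We test this with $\bar A\bar U_2\,\chi(y/R)$ and $\bar B\bar U_1\,\chi(y/R)$, where $\chi$ is a cutoff, and let $R\to\infty$. Since $\int\bar U_1^{q+1}d\phi=\int\bar U_2^{p+1}d\phi$, we obtain $pq\le\sqrt{pq}$, which is false.

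{\bf Step 3.} We conclude. The quantity
\[
\int_{\R^{N-1}}\big(\partial_\phi U_1\partial_\phi U_2-\nabla_yU_1\cdot\nabla_yU_2+\mathcal H(U)\big)\,dy
\]
does not depend on $\phi$. Comparing its value at $\frac\pi2$ with its average, and using \eqref{poh}, we get
\[
\int_{\{\phi=\pi/2\}}\partial_\phi U_1\,\partial_\phi U_2\,dy=\frac{(\gamma-1)E}{\pi\Lambda}.
\]
By Steps 1 and 2, the comparison leading to \eqref{barrier} holds uniformly for large $|y|$. So the left side is bounded, and hence so is $E$. If $\Theta_k(0)\to\infty$, rescaling at the origin gives $E\ge c\,\Theta_k(0)^{\Lambda-N}\to\infty$. Thus $U^k$ is bounded, and by Lemma \ref{lemX} a subsequence converges in $X_0$. Since $\|U_1\|_2\le\|U_2\|_\infty^{p-1}\|U_2\|_2$ and $\|U_2\|_2\le\|U_1\|_\infty^{q-1}\|U_1\|_2$, every sheet has $\max_i\|U_i\|_\infty\ge1$. So the limit is nonzero, and it is a sheet by the strong maximum principle.
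\end{proof}

\begin{Lem}\label{lemgauss}
Let $(U,U)$ be sheets with $p=q=1+\tau$ and $\tau\to0$. Then \eqref{pot} holds.
\end{Lem}

\begin{proof}
Let $\mathsf M=\max U=U(0)\ge1$. The number $\mathsf M^\tau$ is bounded. Otherwise, rescaling $U/\mathsf M$ by $\mathsf M^{\tau/2}$ would give a positive entire solution of $-\Delta v=v$, and there is none. In particular $|\nabla U|\le C\mathsf M$. Put
\[
h(\xi)=\frac1\pi\int_\T U(\phi,\xi/\sqrt\tau)\cos\phi\,d\phi .
\]
Then $h\ge0$, $h(0)\ge c\mathsf M$, and
\begin{equation}\label{heq}
-\Delta h=\frac1\pi\int_\T\frac{|U|^\tau-1}\tau\,U\cos\phi\,d\phi .
\end{equation}
Let $\mu=(\mathsf M^\tau-1)/\tau\ge\log\mathsf M$. Since $v(1-v^\tau)\le\tau$ on $[0,1]$, the right side of \eqref{heq} equals $\mu h+O(\mathsf M)$. If $\mu\to\infty$, then $h(\xi/\sqrt\mu)/\mathsf M$ again converges to a positive entire solution of $-\Delta v=v$. Hence $\mathsf M$ is bounded, and $V_\tau\ge-C$.

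Now $(-\Delta-1)U=O(\tau)$ in $L^\infty$. On the modes $|\ell|\ge3$ the inverse of $-\Delta-1$ has an integrable kernel, so $U=h\cos\phi+O(\tau)$ uniformly. By \eqref{heq}, a subsequence of $h$ converges locally uniformly to a radial nonincreasing solution of
\[
-\Delta h=h(\log h+c_0),\qquad h(0)>0,
\]
which we again call $h$. It is positive by Osgood's uniqueness theorem for ordinary differential equations. Since $U$ is superharmonic in the slab, we get $|U|\ge c|\cos\phi|$ for bounded $\xi$. By dominated convergence, $V_\tau\to-1-\log(h|\cos\phi|)$ in $L^2_{loc}$.

At infinity $h$ tends to $0$ or to $e^{-c_0}$. By \eqref{mono}, $-\Delta-pU^\tau$ has a positive solution in the half slab $\{t>0\}$, so its Dirichlet form is nonnegative there. Testing with $v(\xi)\cos\phi$ and passing to the limit gives $\int|\nabla v|^2\ge\int(1+\log h+c_0)v^2$ for all $v$ compactly supported in a half-space. This is impossible if $h\ge e^{-c_0}$. So $h\to0$, and then $h$, $h'$, $h''$ decay exponentially. With \eqref{mono} we obtain the second statement in \eqref{pot}.

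It remains to show that $h$ is Gaussian. This is known \cite{dAMS,T}, and we include a short argument. With $r=|\xi|$, the function $v=-h'/(rh)\ge0$ satisfies $(N-1)v(0)=\log h(0)+c_0>0$ and
\[
(r^Nh^2v')'=r^Nh^2\,v(2v-1).
\]
If $v(0)\ne\frac12$, this equation shows that $v$ moves monotonically away from $\frac12$. Then $r^Nh^2v'$ is monotone and not identically zero. But it vanishes at $0$ and at infinity. Hence $v\equiv\frac12$, and $\log h=\frac{N-1}2-c_0-\frac{|\xi|^2}4$.
\end{proof}

\section{Integrals in the interaction term}

\begin{Lem}\label{lemint}
Let $F$ be a helical solution, and let $F^*=F\circ R$, with $R$ and $\eta$ as in Section 4. There is $B>0$ such that, on $\T\times\R^N$ and as $d\to\infty$,
\begin{gather*}
\|f(F+F^*)-f(F)-f(F^*)\|_{L^2\cap L^\infty}=O(e^{-(1+\eta)d}),\\
\tfrac12I(F+F^*)=I(F)-(B+o(1))\,d^{-\frac{N-1}2}e^{-2d}.
\end{gather*}
\end{Lem}

\begin{proof}
For $a,b$ in a bounded subset of $\R^2$,
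\begin{gather*}
|f(a+b)-f(a)-f(b)|\le C(|a||b|)^{\frac12+\eta},\\
|\mathcal H(a+b)-\mathcal H(a)-\mathcal H(b)-f(a)\odot b-f(b)\odot a|\le C(|a||b|)^{1+\eta}.
\end{gather*}
From $|F|\le Ce^{-|y|}$ we get $|F||F^*|\le Ce^{-2d}$, and $\int(|F||F^*|)^\kappa\le Cd^Ne^{-2\kappa d}$ for each $\kappa>0$. The first estimate follows.

The cross term in $\int\nabla(F_1+F_1^*)\cdot\nabla(F_2+F_2^*)$ equals $\la f(F),F^*\ra=\la f(F^*),F\ra$. Therefore
\[
I(F+F^*)=2I(F)-\la f(F),F^*\ra+O(e^{-(2+\eta)d}).
\]
We write $F^*=(Gf(F))\circ R$ and use \eqref{kernel}. We have $K_1(y)\sim c|y|^{-\frac{N-1}2}e^{-|y|}$ and $f(F)=O(e^{-(1+2\eta)|y|})$. So dominated convergence gives
\[
\frac{\la f(F),F^*\ra}{K_1(2d,0)}\to\frac1\pi\iint f(F)(x,y)\odot f(F)(\tilde x,\tilde y)\,\cos(x-\tilde x)\,e^{y_1+\tilde y_1}=\frac2\pi\operatorname{Re}(B_1\overline{B_2}),
\]
where $B_j=\int f_j(F)\,e^{ix+y_1}$. Substituting $x=\phi+m\theta$, we find
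\[
B_j=\int f_j(F)\cos\phi\,\Big(\int_0^{2\pi}e^{\rho\cos\theta}\cos m\theta\,d\theta\Big)\rho\,d\phi\,d\rho\,dz .
\]
The inner integral is $2\pi$ times the modified Bessel function of order $m$, which is positive for $\rho>0$. Also $f_j(F)\cos\phi>0$ almost everywhere. Hence $B_1,B_2>0$, and the second estimate follows.
\end{proof}

\end{document}
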